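# Homotopy classes for diagrams beyond the stable range: a polynomial-time algorithm and a complexity trichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filakovský and Vokřínek compute $[X,Y]^A$ for finite diagrams of simplicial sets in polynomial time when $\dim X$ is fixed and at most $2\operatorname{conn}Y$. We replace stability by a much weaker hypothesis: $Y$ has a Mal'cev operation in the relevant range of dimensions. The operation need not be given, and the indexing category may be part of the input. For every simply connected target violating this hypothesis, the extension problem is NP-hard. For each fixed target and dimension we determine whether that problem is in P, NP-complete or undecidable. In particular, we prove a conjecture of Manin.

## 1. Introduction

Let $I$ be a finite category. A *diagram* is a functor $I^{op}\to\mathsf{sSet}$. The terms finite, Kan, simply connected, injective and weak equivalence are meant objectwise. So are the functorial localizations $Y_{(p)}$ and $Y_{\mathbb Q}$, which we take to be Kan.

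A pair $(X,A)$ is *cellular* if $X$ arises from $A$ by attaching cells $\Delta^k\times I(-,i)$, called $k$-cells at $i$. Its relative skeleta are denoted $X^{(k)}$. For a function $d\colon\operatorname{Ob}I\to\{1,2,\dots\}$, write $\dim(X,A)\le d$ if all cells at $i$ have dimension at most $d(i)$. Integers are regarded as constant functions.

Given $f\colon A\to Y$, let $[X,Y]^A$ be the set of homotopy classes rel $A$ of natural continuous maps $|X|\to|Y|$ extending $f$. We say that $f$ *extends* if this set is nonempty. For Kan targets, simplicial maps and homotopies suffice. Let $\mathrm{EXT}_d(Y)$ be the problem of deciding whether $f$ extends, given a finite cellular pair with $\dim(X,A)\le d$ and a simplicial map $f$. Inputs are given by explicit tables, and simple connectivity is a promise.

### Previous results

* **Polynomial time.** In fixed dimension, $[X,Y]^A$ is computable in polynomial time in the stable range. This was proved for spaces in [Č1, Č2] and for free group actions in [ČKV]. Filakovský and Vokřínek [FV2] proved it for diagrams over a fixed $I$, assuming $\dim X(i)\le2\operatorname{conn}Y(i)$ for all $i$. Unstably, [FV1] decides whether two given maps of spaces are homotopic and computes $[\Sigma X,Y]$.
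* **Decidability.** For spaces, the extension problem is decidable for targets with finite homotopy groups [Br], for odd spheres [Vo], and more generally for rational H-spaces (Manin [Ma]). Neither [Vo] nor [Ma] gives a complexity bound.
* **Undecidability.** The problem is undecidable for even spheres [Č3]. Manin conjectured undecidability for every simply connected space that is not a rational H-space in the relevant range, and proved special cases.

### New results

A map of diagrams is a **$d$-map** if at each $i$ it is bijective on $\pi_k$ for $k\le d(i)$ and surjective on $\pi_{d(i)+1}$.

**Definition.** A *Mal'cev operation* on $Z$ is a map of diagrams $m\colon Z^3\to Z$ with $m(x,y,y)=x=m(y,y,x)$. A diagram is **$d$-Mal'cev** if it admits a $d$-map to a diagram with a Mal'cev operation.

Every $Y$ with $d\le 2\operatorname{conn}Y$ objectwise is $d$-Mal'cev. A simply connected space is $n$-Mal'cev exactly when its Postnikov section $P_nY$ is an H-space. Both facts are proved in §2. Diagrams of groups are $d$-Mal'cev for every $d$, by the operation $xy^{-1}z$.

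**Theorem A.** *Fix $n$. The following can be done in polynomial time, given $I$, a finite simply connected diagram $Y$, a finite cellular pair $(X,A)$ and $f\colon A\to Y$. In (1) and (2), $Y$ is assumed $d$-Mal'cev with $d\le n$, but no witness is supplied.*

1. *If $\dim(X,A)\le d+1$: decide whether $f$ extends, and if so find an extension.*
2. *If $\dim(X,A)\le d$ and $f$ extends: compute finitely generated abelian groups $Q_2,\dots,Q_n$, and evaluate a bijection of sets $Q_2\times\dots\times Q_n\to[X,Y]^A$ and its inverse.*
3. *If in (2) also $d\le2\operatorname{conn}Y$: compute the isomorphism type of the abelian group $[X,Y]^A$.*
4. *Decide whether $Y$ is $n$-Mal'cev.*

Maps are represented by simplicial maps into an explicit Kan diagram $K$ that receives an $n$-map from $Y$. Part (3) recovers the main theorem of [FV2], now uniformly in $I$.

Unless P = NP, the hypothesis in (1) is necessary for every individual target.

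**Theorem B.** *Let $Y$ be finite and simply connected. If $Y$ is not $d$-Mal'cev, then $\mathrm{EXT}_{d+1}(Y)$ is NP-hard.*

**Theorem C.** *Let $Y$ be finite and simply connected, and let $n\ge1$. Then $\mathrm{EXT}_{n+1}(Y)$ is*

1. *in P if $Y$ is $n$-Mal'cev;*
2. *NP-complete if $Y_{\mathbb Q}$ is $n$-Mal'cev but $Y$ is not;*
3. *undecidable if $Y_{\mathbb Q}$ is not $n$-Mal'cev.*

For trivial $I$, part (3) is Manin's conjecture. Parts (1) and (2) give the complexity of the decision problems he showed to be decidable.

For example, consider maps to $S^k$, $k\ge2$, in any fixed dimension at least $2k$. The extension problem is **in P for $k=3,7$** and **NP-complete for all other odd $k$**. Indeed, $S^3$ and $S^7$ are H-spaces, while the other odd spheres are rational H-spaces with nonzero Whitehead square [Ad].

The theorems also hold for actions of a finite group on targets whose fixed sets are all simply connected. One passes to fixed-point diagrams as in [FV2]. Our hard instances arise by attaching cells to $Y$, so they come from equivariant complexes.

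**Sources of ideas.** The algorithm uses the principle that H-spaces [Ja] and compact Mal'cev spaces [Si] are retracts of groups, together with Curtis's theorem [Cu]. Theorem B adapts the algebraic approach to constraint satisfaction [BJK, BBKO]. Related uses of identities on homotopy groups appear in [EGH, Ta, MO]. Section 6 adapts Manin's use of power maps. Section 7 is inspired by Kapranov's treatment of Atiyah classes [Ka].

## 2. Mal'cev diagrams

We use homotopy extension for cellular pairs and two standard facts.

**(F1)** The $d$-maps are closed under composition, finite products and homotopy cobase change. Injective ones are closed under transfinite composition. If $u$ and $vu$ are $d$-maps, so is $v$. A map of homotopy pushouts is a $d$-map if its three components are.

**(F2)** For a $d$-map $Y\to Z$ and any natural $f\colon|A|\to|Y|$, the map $[X,Y]^A\to[X,Z]^A$ is onto if $\dim(X,A)\le d+1$ and bijective if $\dim(X,A)\le d$. This is the usual cell-by-cell compression argument.

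Call $Z$ *$d$-saturated* if simplicial maps into $Z$ extend simplicially along all injective $d$-maps. Such a diagram is fibrant in the injective model structure, and in particular Kan.

**Lemma 1.** *Every diagram has a* hull, *that is, an injective $d$-map into a $d$-saturated diagram.*

*Proof.* Apply the small object argument to the injective $d$-maps between countable diagrams. To see that this suffices, let $U\subset V$ be any injective $d$-map. Every simplex of $V$ lies in a countable $V'\subset V$ for which $U\cap V'\subset V'$ is a $d$-map: repeatedly enlarge $V'$ to kill its countably many relative homotopy classes in the required range, and take the union. A map on $U$ then extends over $U\cup V'$. By (F1), $U\cup V'\subset V$ is again a $d$-map, so we can continue transfinitely. ∎

For constant $d=n$, a hull is an objectwise Postnikov section $P_nY$, because boundary inclusions of cells of dimension at least $n+2$ are $n$-maps.

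**Lemma 2 (transfer).** *Let $Z$ be $d$-saturated. Let $\phi\colon(W,D')\to(T,D)$ be a map of pairs with both components $d$-maps. Suppose $u\colon D\to Z$ and $h\colon W\to Z$ satisfy $h=u\phi$ on $D'$. Then $u$ has a simplicial extension $\bar h\colon T\to Z$ with $\bar h\phi\simeq h$.*

*Proof.* By (F1) we may replace $W$ by $W\cup_{D'}D$ and assume $D'=D$. Form the mapping cylinder of $\phi$ and collapse $D\times\Delta^1$ to $D$. The inclusion of $W$ in this diagram is a $d$-map. Extend $h$ along it and restrict to $T$. ∎

**Lemma 3 (finite models).** *Let $V$ be finite with nonempty values, and let $T$ be simply connected with finitely generated homotopy groups. Every map $V\to T$ extends to a $d$-map $W\to T$, where $(W,V)$ is finite cellular of dimension at most $d+1$.*

*Proof.* For $k=1,2,\dots$, make the map $k$-connected at each $i$ with $d(i)+1\ge k$ by attaching finitely many $k$-discs at $i$. For $k=1$, join the components. For $k=2$, kill generators of $\pi_1$ and add generators of $\pi_2T(i)$. For $k\ge3$, the relative group $\pi_k$ is finitely generated by the Hurewicz theorem. Discs attached at other objects do not destroy the connectivity already achieved. By simplicial approximation, all discs and maps can be taken simplicial on iterated subdivisions of $\Delta^k$. ∎

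Let $D(Y)\subset Y^3$ consist of the triples $(x,y,y)$ and $(y,y,x)$. It is two copies of $Y^2$ glued along the diagonal. Let $\mu\colon D(Y)\to Y$ send both triples to $x$. A Mal'cev operation is a simplicial extension of $\mu$ over $Y^3$. By (F1), $D(-)$ preserves $d$-maps.

**Lemma 4.**

*(a) Let $Y\to Z$ be a $d$-map with $Z$ $d$-saturated. Then $Y$ is $d$-Mal'cev if and only if $Z$ has a Mal'cev operation. In particular, being $d$-Mal'cev is invariant under $d$-maps.*

*(b) Let $(W,D(Y))$ be cellular of dimension at most $d+1$, with a $d$-map $W\to Y^3$ extending the inclusion. Then $Y$ is $d$-Mal'cev if and only if $\mu$ extends over $W$.*

*(c) If $d\le2\operatorname{conn}Y$ objectwise, then $Y$ is $d$-Mal'cev.*

*Proof.* (a) Let $Y\to Y'$ be a $d$-map to a diagram with a Mal'cev operation. Lemma 2 with $D=\emptyset$ gives a map $Y'\to Z$, which is a $d$-map by (F1). Transfer the operation along $(Y'^3,D(Y'))\to(Z^3,D(Z))$. The converse is the definition.

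(b) Necessity follows from (F2). For sufficiency, take a hull $Z$ and transfer along $(W,D(Y))\to(Z^3,D(Z))$.

(c) On homotopy fibres over the middle coordinate, $D(Y)\subset Y^3$ induces $Y(i)\vee Y(i)\subset Y(i)^2$. This inclusion is $(2\operatorname{conn}Y(i)+1)$-connected. Apply (b) with $W=D(Y)$. ∎

An operation $t\colon Z^r\to Z$ is *idempotent* if $t(x,\dots,x)=x$. For simply connected $Z$, it acts on each $\pi_kZ(i)$ as $(x_1,\dots,x_r)\mapsto\sum t_jx_j$, where the $t_j$ are endomorphisms with $\sum t_j=1$.

**Lemma 5.** *Let $Z$ be $d$-saturated and simply connected, and let $t\colon Z^3\to Z$ be idempotent. Suppose $t_1$ and $t_3$ are bijective on $\pi_kZ(i)$ for $k\le d(i)$ and surjective for $k=d(i)+1$. Then $Z$ has a Mal'cev operation.*

*Proof.* Put $\phi(x,y,z)=(t(x,y,y),\,y,\,t(y,y,z))$. Its action on homotopy groups shows that it is a $d$-map. It fixes the diagonal and restricts to a $d$-map on each copy of $Z^2$ in $D(Z)$, hence on $D(Z)$. Since $t=\mu\phi$ on $D(Z)$, Lemma 2 extends $\mu$ over $Z^3$. ∎

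Now let $I$ be trivial and let $Z\simeq P_nY$ be a hull. A Mal'cev operation gives the H-space structure $m(x,*,z)$. Conversely, an H-space structure gives a map $Z^3\to Z$ inducing $x-y+z$ on homotopy groups. Its restriction to the diagonal is an equivalence. Compose with a homotopy inverse of that equivalence, deform the result to an idempotent map, and apply Lemma 5. This proves the characterization stated in §1.

## 3. Detecting extensions in a free group

For a nonempty set $S$, let $LS$ consist of the elements $x_0x_1^{-1}x_2\cdots x_{2r}$ of the free group on $S$. Let $L^0S$ be the subgroup generated by all $xy^{-1}$. For any $b\in S$, it is free on the elements $xb^{-1}$ with $x\ne b$, and $LS=L^0S\cdot b$.

Applying this degreewise gives a diagram of groups $L^0Y$, a torsor $LY$ under it, and an inclusion $\eta\colon Y\to LY$. By Milnor's theorem [GJ, V.6], $\eta$ is objectwise a model of $Y(i)\to\Omega\Sigma Y(i)$. For simply connected $Y$, it follows that $L^0Y$ is simply connected, has finitely generated homotopy groups if $Y$ does, and commutes with localization up to equivalence.

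We identify $\pi_kLY(i)$ with $\pi_kL^0Y(i)$ by translation. The difference class of two simplices $x,x'$ with equal boundary is then $[xx'^{-1}]$.

The next lemma is the algebraic part of Sipacheva's retraction theorem [Si].

**Lemma 6.** *If $Z$ has a Mal'cev operation $m$, then $\eta\colon Z\to LZ$ has a retraction.*

*Proof.* We construct terms $m_r(x_0,\dots,x_{2r})$ in $m$, starting with $m_0=x_0$, such that deleting two equal adjacent arguments turns $m_r$ into $m_{r-1}$. These terms respect free reduction, so they define a natural retraction.

Let $E_j=\{x:x_{j-1}=x_j\}$ for $1\le j\le 2r$. On $E_j$, define $w$ by deleting that pair and applying $m_{r-1}$. The definitions agree on intersections: overlapping pairs give the same tuple, and disjoint pairs are handled by induction.

Let $\epsilon_j$ replace $x_j$ by $x_{j-1}$. It is a retraction onto $E_j$ and preserves $E_l$ for $l<j$. Put $u_0(x)=x_0$ and
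$$u_j(x)=m\big(u_{j-1}(x),\,u_{j-1}(\epsilon_jx),\,w(\epsilon_jx)\big).$$
On $E_j$ the first two arguments agree. On $E_l$ with $l<j$ the last two agree, by induction. Hence $u_j=w$ on $E_1\cup\dots\cup E_j$. Take $m_r=u_{2r}$. ∎

**Corollary 7.** *Let $Y$ be $d$-Mal'cev, let $\dim(X,A)\le d+1$, and let $f\colon|A|\to|Y|$. If $\eta f$ extends, then $f$ extends.*

*Proof.* Take a $d$-map $Y\to Z$ to a diagram with a Mal'cev operation. It factors as $Y\to LY\to LZ\to Z$. Apply (F2). ∎

## 4. Proof of Theorem A

### 4.1 Equations in nilpotent groups

Fix $c=2^{n+3}$. The Magnus map $x_j\mapsto1+X_j$ embeds the free nilpotent group of class $c$ and rank $r$ into the units of $\mathbb Z\langle X_1,\dots,X_r\rangle/(\text{degree}>c)$ [MKS, Ch. 5]. We store an element by its $O(r^c)$ coefficients, in binary.

Products of lists of elements can be computed in polynomial time. So can powers $(1+w)^e=\sum_{j\le c}\binom ejw^j$, with $e\in\mathbb Z$ in binary. A homomorphism given on generators can be evaluated in polynomial time by substitution.

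Call finite products of these groups *standard*. A map between standard groups is *affine* if it has the form $u\mapsto\alpha(u)a$ with $\alpha$ a homomorphism. A *system* is a finite set of equations between affine maps.

**Lemma 8.** *The solution set of a system is empty or a coset $Hu_0$. In polynomial time one can decide which, and compute $u_0$ and generators of $H$.*

*Proof.* Write the system as one equation $\beta(u)^{-1}\alpha(u)=b$ in a standard group $C$. Let $C_j$ consist of the elements congruent to $1$ modulo degree $\ge j$. Then $C_1=C$ and $C_{c+1}=1$. The group $C_j/C_{j+1}$ is central in $C/C_{j+1}$, and its degree $j$ coefficients embed it in a free abelian group.

Suppose the solutions modulo $C_j$ form the coset $Hu_0$, where
$$H=\{v:\alpha(v)\equiv\beta(v)\bmod C_j\}=\langle h_1,\dots,h_s\rangle .$$
By centrality, $\chi(v)=\beta(v)^{-1}\alpha(v)$ defines a homomorphism $H\to C_j/C_{j+1}$. Also, $vu_0$ is a solution modulo $C_{j+1}$ exactly when $\chi(v)$ takes a prescribed value. This is an integer linear system, solvable in polynomial time [KB].

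The new subgroup $\ker\chi$ is generated by:

* the products $h_1^{e_1}\cdots h_s^{e_s}$, with $e$ in a basis of the lattice $\{e:\sum e_l\chi(h_l)=0\}$;
* the left-normed commutators of lengths $2,\dots,c$ in the $h_l$, which generate $[H,H]$.

There are only $c$ rounds, each polynomial in the size of the input and of the preceding output. ∎

### 4.2 Nilpotent models

The Dwyer–Kan loop groupoid $GY$ has the vertices of $Y$ as objects. In degree $k$ it is free on arrows $\bar y$, for $y\in Y_{k+1}$, running from vertex $1$ to vertex $0$ of $y$, subject to $\overline{s_0y}=1$. Its operators are
$$\partial_0\bar y=\overline{d_1y}\;\overline{d_0y}^{\,-1},\qquad \partial_j\bar y=\overline{d_{j+1}y}\ \ (j\ge1),\qquad \sigma_j\bar y=\overline{s_{j+1}y}.$$

For a simplicial groupoid $\mathcal G$, the vertices of $\overline W\mathcal G$ are its objects. A $k$-simplex is a pair $x=(\tau x,d_0x)$, where $\tau x\in\mathcal G_{k-1}$ runs from the initial vertex of $d_0x$ to that of $x$. The operators are determined by
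$$\tau d_1x=\partial_0\tau x\cdot\tau d_0x,\quad \tau d_{j+1}x=\partial_j\tau x\ \ (j\ge1),\quad \tau s_0x=1,\quad \tau s_{j+1}x=\sigma_j\tau x.$$
The complex $\overline W\mathcal G$ is Kan, its homotopy groups are those of the vertex groups shifted by one, and $Y\to\overline WGY$ is a weak equivalence [GJ, V.7].

Let $\Gamma_r$ denote the lower central series. Let $\mathcal G$ be the quotient of $GY$ by $\Gamma_{c+1}$ of all its vertex groups. Put
$$K=\overline W\mathcal G,\qquad N^0=L^0Y/\Gamma_{c+1}L^0Y,\qquad N=\Gamma_{c+1}L^0Y\backslash LY.$$
These are Kan diagrams, and $N$ is a torsor under $N^0$.

Curtis's theorem [Cu] gives $\pi_k\Gamma_rF=0$ for $k<\log_2r$ whenever $F$ is a connected free simplicial group. It applies to $L^0Y(i)$ and, by simple connectivity, to the vertex groups of $GY(i)$. Hence $Y\to K$, $L^0Y\to N^0$ and $LY\to N$ are $n$-maps.

**Lemma 9.** *There is a map $\rho\colon K\to N$, computable in polynomial time in bounded degrees, whose composite with $Y\to K$ is $Y\to LY\to N$.*

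*Proof.* Define a functor $\theta\colon(GY)_{k-1}\to L^0Y_k$ by $\theta(\bar y)=y\,(s_0d_0y)^{-1}$. It descends to $\mathcal G_{k-1}\to N^0_k$. Checking on generators gives
$$d_0\theta=1,\qquad d_{j+1}\theta=\theta\partial_j\ \ (k\ge2),\qquad s_{j+1}\theta=\theta\sigma_j .$$
For instance, $d_1\theta\bar y$ and $\theta\partial_0\bar y$ both equal $d_1y\,(d_0y)^{-1}$. For $k=1$ and an arrow $g\colon v_1\to v_0$, we have $d_1\theta g=v_0v_1^{-1}$.

Define $\rho(v)=v$ on vertices, and
$$\rho(x)=\theta(\tau x)\cdot s_0\rho(d_0x).\tag{1}$$
The identities above show inductively that $\rho$ is simplicial. The only case needing a calculation is $d_1$ for $k\ge2$:
$$d_1\rho x=\theta(\partial_0\tau x)\,\rho(d_0x)=\theta(\partial_0\tau x\cdot\tau d_0x)\,s_0\rho(d_0d_0x)=\rho(d_1x).$$
For a simplex $y$ of $Y$, formula (1) gives $\rho(y)=y$ by induction. ∎

Choose base vertices and spanning trees. Then each $N(i)_k$ and each hom-set of $\mathcal G(i)_k$ is identified with a standard group, of polynomial rank in bounded degrees. Faces, degeneracies, arrows of $I$ and $\theta$ become affine maps that can be written down in polynomial time. In particular, extensions of a map into $N$ or $N^0$ over a finite cellular pair are the solutions of a system, with one unknown per cell and one equation per face.

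**Lemma 10.** *Let $Y$ be $d$-Mal'cev. Let $(U,A)$ be cellular of dimension at most $d+1$, and let $V\supset A$ be a subcomplex. If $g\colon V\to K$ extends $f\colon A\to Y$ and $\rho g$ extends over $U$, then $g$ extends over $U$.*

*Proof.* By (F2), $g$ is homotopic rel $A$ to the image of some $g'\colon|V|\to|Y|$. By (F2) for $LY\to N$, the map $\eta g'$ extends. By Corollary 7, so does $g'$, and hence $g$. ∎

### 4.3 Finding an extension

Extend $f$ arbitrarily to $g_1\colon X^{(1)}\to K$. All choices are homotopic rel $A$, since $K$ is simply connected. Thus $g_1$ extends over $X$ if $f$ does.

Let $k\ge2$, and suppose $g_{k-1}\colon X^{(k-1)}\to K$ has been constructed. It prescribes faces $x_0,\dots,x_k$ for each $k$-cell. A filler is a pair $(\gamma,x_0)$, with $\gamma$ in a known hom-set of $\mathcal G_{k-1}$, such that
$$\partial_0\gamma=\tau x_1\,(\tau x_0)^{-1},\qquad \partial_j\gamma=\tau x_{j+1}\ \ (j\ge1).\tag{2}$$
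By (1), the image of the filler under $\rho$ is affine in $\gamma$. The following task is therefore a system.

> $(*_k)$ Find an extension $g_k\colon X^{(k)}\to K$ of $g_{k-1}$, together with an extension $X\to N$ of $\rho g_k$.

Solve it by Lemma 8, and answer "no" if it has no solution.

If $g_{k-1}$ extends over $X$, then $(*_k)$ is solvable. By Lemma 10, *every* solution gives a map $g_k$ that again extends over $X$. So no backtracking is needed. There are at most $n$ rounds, each polynomial. With (F2), this proves A(1).

On any simply connected target, Mal'cev or not, the procedure runs in polynomial time and every extension it outputs is valid.

### 4.4 Classifying extensions

Assume $\dim(X,A)\le d$, and fix $g_1$. Lemma 10, applied to cylinders, shows that $[X^{(k)},K]^A\to[X^{(k)},N]^A$ is injective. The group $\Pi_k=[X^{(k)},N^0]^A$, formed from maps trivial on $A$, acts freely and transitively on the latter set.

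For $k\ge2$ and a $k$-cell $e$ at $i$, let $v$ be the image of its initial vertex. Put
$$S_e=\{z\in\mathcal G(i)_{k-1}(v,v):\partial_jz=1\text{ for all }j\},\qquad S=\prod_eS_e .$$
By (2), $S$ acts freely and transitively on the extensions of a given $g_{k-1}$ over $X^{(k)}$, by $\gamma\mapsto z\gamma$. Each $z\in S$ defines a map $\theta z\colon X^{(k)}\to N^0$, trivial on $X^{(k-1)}$, and (1) gives
$$\rho(z\cdot g)=\theta z\cdot\rho g .$$
The homomorphism $\kappa\colon S\to\Pi_k$, $z\mapsto[\theta z]$, factors through a product of groups $\pi_kN^0(i)$, so its image is abelian. Define
$$Q_k=\kappa(S)\cap\operatorname{im}(\Pi_n\to\Pi_k).$$

Let $g\colon X^{(k)}\to K$ agree with $g_1$ and extend over $X$. Then:

* by homotopy extension, the classes restricting to $[g|X^{(k-1)}]$ are exactly the classes $[z\cdot g]$;
* by Lemma 10, $z\cdot g$ extends over $X$ exactly when $\kappa(z)\in Q_k$;
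* by injectivity, $[z\cdot g]=[z'\cdot g]$ exactly when $\kappa(z)=\kappa(z')$.

To compute $Q_k$, find generators $z_1,\dots,z_s$ of $S$ by Lemma 8. Let $w\mapsto z(w)$ be the resulting surjection from the free nilpotent group of rank $s$. Then $\kappa$ induces a homomorphism $\mathbb Z^s\to\Pi_k$. Consider two systems, one for $w$ together with an extension of $\theta z(w)$ over $X$, and one for $w$ together with a null-homotopy of $\theta z(w)$ rel $A$. The images of their solution groups in $\mathbb Z^s$ are the preimages of $Q_k$ and of $1$. Smith normal form now gives $Q_k$, with a computable representative $z_q\in S$ of each $q\in Q_k$.

Given $(q_2,\dots,q_n)$, define $g_k=z_{q_k}\cdot g$ recursively, where $g$ is the solution of $(*_k)$ computed deterministically from $g_{k-1}$. By the three observations, $(q_2,\dots,q_k)\mapsto[g_k]$ is a bijection onto the classes that extend over $X$.

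To invert this bijection at $h\colon X\to K$, follow the same recursion. At stage $k$, solve for $w$ and a homotopy rel $A$ from $\theta z(w)\cdot\rho g$ to $\rho h|X^{(k)}$. The image of $w$ in $\mathbb Z^s$ determines $q_k$. This proves A(2).

If $d\le2\operatorname{conn}Y$, then $\eta$ is a $d$-map by the Freudenthal theorem, so $[X,Y]^A$ is a torsor under $\Pi_n$. This is the abelian structure of [FV2]. Indeed, $LY$ is a hom-space of the free groupoid with two objects and connecting arrows $Y$. The classifying space of this groupoid is naturally the unreduced suspension of $Y$, and composition corresponds to concatenation of paths. Compute generators of the group of maps $X\to N^0$ trivial on $A$, and then their relation lattice in $\Pi_n$ as above. This proves A(3).

### 4.5 Recognition

For a diagram $T$, let $BT$ be its bar resolution. A $k$-simplex of $BT(i)$ is a chain $i\to i_0\to\dots\to i_k$ together with a $k$-simplex of $T(i_k)$. The map $BT\to T$ is a weak equivalence. For $D\subset T$, the pair $(BT,BD)$ is cellular; its cells are the nondegenerate simplices outside $BD$ whose first arrow is an identity.

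Take $T=Y^3$ and $D=D(Y)$, and let $W$ be the relative $(n+1)$-skeleton of $(BT\cup_{BD}D,\,D)$. It can be constructed in polynomial time, and $W\to Y^3$ is an $n$-map. Run §4.3 on $\mu\colon D\to Y$.

If $Y$ is $n$-Mal'cev, the run succeeds by Lemma 4(b) and A(1). If the run succeeds, $Y$ is $n$-Mal'cev by Lemma 4(b). This proves A(4). ∎

## 5. Proof of Theorem B

### 5.1 A local-to-global principle

**Proposition 11.** *Let $Y$ be finite and simply connected. If $Y_{(p)}$ is $d$-Mal'cev for every prime $p$, then so is $Y$.*

*Proof.* We show that the conclusion of Corollary 7 holds for finite pairs. This suffices by Lemmas 3 and 4(b), because $\eta\mu$ extends over $Y^3$ as $xy^{-1}z$. Replace $Y$ by a weakly equivalent Kan diagram.

*Claim.* If $u\colon X\to L^0(Y_{(p)})$ is trivial on $A$, then some power $u^\nu$ with $p\nmid\nu$ is homotopic rel $A$ to the image of a map $X\to L^0Y$ trivial on $A$.

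To prove this, compress one cell at a time. The obstruction lies in a relative homotopy group of $L^0Y(i)\to L^0(Y_{(p)})(i)$. These vanish in degrees at most $1$, and their elements have finite order prime to $p$. Raising both $u$ and its partial lift to a power multiplies the obstruction by the exponent. This proves the claim.

Now let $H\colon X\to LY$ extend $\eta f$. Choose a $k$-cell $e$, at $i$, attached to $A$. By induction on the number of cells, it suffices to extend $f$ to $g\colon A\cup e\to Y$ so that $\eta g$ extends over $X$.

By Corollary 7, $f$ has an extension $h_p\colon X\to Y_{(p)}$ for each $p$. The obstruction to extending $f$ over $e$ thus vanishes at every prime, so some $g$ exists. If $k\le1$, any $g$ works, because $LY$ is simply connected.

Let $k\ge2$ and $\pi=\pi_kL^0Y(i)$. Let $U\le\pi$ consist of the classes $[u(e)]$, where $u\colon X\to L^0Y$ is trivial on $A$. Put
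$$\delta=[H(e)\,\eta g(e)^{-1}]\in\pi.$$
If $\delta=[u(e)]\in U$, then $\eta g$ is homotopic to the restriction of $u^{-1}H$, and so extends. Changing $g$ changes $\delta$ by an arbitrary element of $\eta_*\pi_kY(i)$. It therefore suffices to show
$$\delta\in U+\eta_*\pi_kY(i),$$
which can be checked at each prime. In $\pi_{(p)}$,
$$\delta=[H(e)\,\eta h_p(e)^{-1}]+[\eta h_p(e)\,\eta g(e)^{-1}].$$
The first term lies in $U_{(p)}$, by the claim applied to $H\cdot(\eta h_p)^{-1}$. The second lies in $\eta_*\pi_kY(i)_{(p)}$. ∎

### 5.2 The reduction

We use the following combination of Taylor's theorem [Ta] and the cyclic term theorem of Barto and Kozik [BK].

> For a finite idempotent algebra, one of the following holds. Either its variety contains a two-element algebra all of whose operations are projections, or, for every sufficiently large prime $q$, it has a term satisfying $s(x_1,\dots,x_q)=s(x_2,\dots,x_q,x_1)$.

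Assume that $Y$ is not $d$-Mal'cev, and let $Z$ be a hull. The group
$$M=\bigoplus_i\ \bigoplus_{k=2}^{d(i)+1}\pi_kZ(i)$$
is finitely generated, since the corresponding group for $Y$ maps onto it. The idempotent operations on $Z$ contain the projections and are closed under composition. They make $M/pM$ a finite idempotent algebra.

Suppose the second alternative holds for $M/pM$, with $q\ge3$. Modulo $p$ we have $s_1=\dots=s_q$ and $qs_1=1$. By Nakayama's lemma each $s_j$ is surjective on $M_{(p)}$, hence bijective. Put $t(x,y,z)=s(x,y,\dots,y,z)$.

Let $Z'$ be a hull of $Z_{(p)}$. Transfer $t_{(p)}$ along $((Z^3)_{(p)},Z_{(p)})\to(Z'^3,Z')$, where the subdiagrams are the diagonals. The resulting idempotent operation satisfies the hypothesis of Lemma 5. Thus $Y_{(p)}$ is $d$-Mal'cev.

By Proposition 11, the first alternative must therefore hold for some $p$. For an idempotent operation $t$ on $Z$, let $\xi(t)$ be the index of the projection that interprets it in the two-element algebra. Every identity satisfied on $M$ also holds for these projections.

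We reduce from positive 1-in-3-SAT, which is NP-complete [Sc]. Let $\delta_j\colon Y^2\to Y^3$ send $(x,y)$ to the triple with $x$ in position $j$ and $y$ elsewhere. Lemma 3 gives two fixed finite cellular pairs of dimension at most $d+1$:

* $(U,Y)$, with a $d$-map $U\to Y^2$ extending the diagonal;
* $(W,\,U\cup_YU\cup_YU)$, with a $d$-map $W\to Y^3$ that restricts on the $j$-th copy of $U$ to $U\to Y^2\xrightarrow{\delta_j}Y^3$.

Given a formula, take one copy of $U$ per variable, all glued along $Y$. For each clause $(v_1,v_2,v_3)$, attach a copy of $W$ along the copies of $U$ belonging to $v_1,v_2,v_3$. This produces, in polynomial time, a cellular pair $(X,Y)$ of dimension at most $d+1$. Take $f=\mathrm{id}_Y$.

Suppose the formula has a solution. Map each $U$ to $Y$ through the first projection of $Y^2$ if its variable is true, and through the second otherwise. Map each $W$ through the projection of $Y^3$ indexed by its true position. These maps agree on overlaps, so $f$ extends.

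Conversely, suppose $f$ extends, and represent the extension by a simplicial map $X\to Z$. Lemma 2 gives idempotent operations $t^v\colon Z^2\to Z$ for the variables and $t^C\colon Z^3\to Z$ for the clauses. The map $U\to Z^2$ is onto on homotopy groups in the degrees occurring in $M$. Hence, for $C=(v_1,v_2,v_3)$, the identities
$$t^C(x,y,y)=t^{v_1}(x,y),\quad t^C(y,x,y)=t^{v_2}(x,y),\quad t^C(y,y,x)=t^{v_3}(x,y)$$
hold on $M$. Declare $v$ true when $\xi(t^v)=1$. Then $v_j$ is true exactly when $j=\xi(t^C)$, so this assignment is a solution. ∎

## 6. Membership in NP

From now on $d=n$ is constant. Let $Z$ be a hull of $K$, and let $R$ be a hull of $Z_{\mathbb Q}$. Then $Z\simeq P_nY$, and $Z\to R$ is a rationalization.

In this section we assume that $Y_{\mathbb Q}$ is $n$-Mal'cev. By Lemma 4(a), $R$ has a Mal'cev operation. In degrees at most $n$ we identify the homotopy groups of $Y$, $K$ and $Z$, and those of $L^0Y$ and $N^0$.

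**Lemma 12.** *There are an integer $q\ge1$ and a map $\beta\colon N^0\times K\to Z$ such that $\beta(1,x)=x$, and $\beta_*(\eta_*a,0)=qa$ for all $a\in\pi_kY(i)$ with $k\le n$.*

*Proof.* Put $T=L^0Y\times Y$, containing $Y$ as $1\times Y$. Lemma 6 gives $r\colon LY\to R$ extending $Y\to R$. The map $\beta_0(u,y)=r(uy)$ from $T$ to $R$ satisfies both formulas with $q=1$.

Let $\psi_\nu(u,y)=(u^\nu,y)$. By Lemma 3, choose an $(n+1)$-map $W\to T$ with $(W,Y)$ finite cellular of dimension at most $n+2$. By (F2), $\psi_\nu$ lifts up to homotopy rel $Y$ to a cellular self-map $\Psi_\nu$ of $|W|$.

*Claim.* If $F$ is a diagram of torsion abelian groups and $k\le n+1$, then every class in the Bredon cohomology group $H^k(W,Y;F)$ is killed by an iterate of some $\Psi_\nu$.

Since $W$ and $I$ are finite, the class comes from a finite subdiagram $F'\subset F$, annihilated by some integer $\ell\geq 1$. The telescope of the successive power maps of $L^0Y(i)$ with exponents $2,3,4,\dots$ is rational, hence $\mathbb Z/\ell$-acyclic. So a single $\Psi_\nu$ annihilates all the finite groups $H_t(W(i),Y(i);\mathbb Z/\ell)$ with $t\le n+1$. Consider the natural first-quadrant spectral sequence
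$$\operatorname{Ext}^s_{(\mathbb Z/\ell)I}\big(H_t(W,Y;\mathbb Z/\ell),F'\big)\Longrightarrow H^{s+t}(W,Y;F').$$
It shows that $\Psi_\nu^{k+1}$ annihilates $H^k(W,Y;F')$. This proves the claim.

Now compress $W\to T\to R$ into $Z$, rel $Y$, one skeleton at a time. The obstruction at stage $k$ lies in $H^k(W,Y;\pi_k(R,Z))$. Its coefficients are torsion, and it is natural under precomposition. By the claim, some $\beta_0\psi_q$ compresses into $Z$ on $W^{(n+1)}$.

Transfer this map along $(W^{(n+1)},Y)\to(N^0\times K,1\times K)$. The result satisfies the first formula, and the second modulo torsion. Precomposing with one more power map of $N^0$ removes the torsion error. ∎

Let $\dim(X,A)\le n+1$, and suppose $f$ extends. We show that some extension $X\to K$ has polynomial size. Such a map can be verified in polynomial time.

Suppose $g_{k-1}$ extends over $X$, where $2\le k\le n$. Let $S$ be as in §4.4, and let $S'$ be the subgroup of those $z$ for which $\theta z$ extends over $X$. The maps $g_k$ occurring in solutions of $(*_k)$ form one orbit $S'g$. Lemma 8 provides $g$ and generators $z_1,\dots,z_s$ of $S'$, of size polynomial in the input and in $g_{k-1}$.

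Let $a(z)$ be the difference cochain of $z\cdot g$ and $g$. Under $\pi_kK\cong\pi_{k-1}\mathcal G$, its value on $e$ is $[z_e]$, up to a universal sign. (By naturality this reduces to $\Delta^k\cup_{\partial\Delta^k}\Delta^k$, where it is the Hurewicz theorem.) Thus $a$ is a homomorphism independent of $g$. Also $[\theta z_e]=\eta_*a(z)_e$.

Some $g'\in S'g$ has an extension $\bar g\colon X\to K$. Given $z\in S'$, let $u\colon X\to N^0$ extend $\theta z$. Then $\beta(u,\bar g)\colon X\to Z$ agrees with $\bar g$ on $X^{(k-1)}$, and their difference cochain is $q\,a(z)$. By (F2), every extension of $g_{k-1}$ whose difference from $g'$ lies in $q\,a(S')$ extends over $X$.

Consequently some
$$g_k=z_1^{e_1}\cdots z_s^{e_s}\cdot g,\qquad 0\le e_j<q,$$
extends over $X$. Its size is polynomial, since $q$ depends only on $Y$ and $n$. At the last stage, any solution of $(*_{n+1})$ will do. The number of stages is bounded, so $\mathrm{EXT}_{n+1}(Y)$ is in NP. With Theorems A and B, this proves C(1) and C(2).

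## 7. Undecidability

Keep $Z$ and $R$ from §6, with no assumption on $Y_{\mathbb Q}$. Let $X$ be finite and cellular relative to $\emptyset$.

Adding a $k$-cell at $i$ gives a fibration $\operatorname{Map}(X\cup e,Z)\to\operatorname{Map}(X,Z)$ whose nonempty fibres are $\Omega^kZ(i)$. It is pulled back from $Z(i)^{\Delta^k}\to Z(i)^{\partial\Delta^k}$, whose total space is simply connected. Hence the fundamental group of the fibre has central image. The same holds for $R$. Induction on the exact sequences gives, at every base point:

* $\pi_1\operatorname{Map}(X,Z)$ is finitely generated and nilpotent;
* $\pi_1\operatorname{Map}(X,R)$ is torsion-free;
* $\pi_k\operatorname{Map}(X,R)$ is a finite-dimensional rational vector space for $k\ge2$.

Theorem C(3) follows from the next two propositions.

**Proposition 13.** *If $\Gamma=\pi_1(\operatorname{Map}(X,Z),g)$ is not virtually abelian for some finite cellular $X$ and some $g$, then $\mathrm{EXT}_{n+1}(Y)$ is undecidable.*

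*Proof.* We use two results. For every finitely generated nilpotent group that is not virtually abelian, Hilbert's tenth problem over the ring of integers of some number field reduces to solvability of finite systems of equations, with constants, in that group [GMO]. Hilbert's tenth problem is undecidable over every such ring [KP, ABHS]. So solvability of equations in $\Gamma$ is undecidable.

Map a finite wedge of circles $\Theta_0$ to $\operatorname{Map}(X,Z)$ by generators of $\Gamma$. Given equations, construct a finite simplicial set $\Theta\supset\Theta_0$ with a circle for each unknown and a disc for each equation. The equations are solvable exactly when the adjoint map $b\colon X\times\Theta_0\to Z$ extends over $X\times\Theta$. By saturation we may replace these two products by their absolute $(n+1)$-skeleta $B_0\subset B$.

Construct a Kan replacement of $Y$ by attaching fillers for horns, and extend $Y\to Z$ over it. By (F2), $b|B_0$ lifts to this replacement up to homotopy. The lift lands in a finite $Y'$ obtained from $Y$ by finitely many horn fillings. Neither $Y'$ nor the lift depends on the equations.

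Any two extensions of $Y\to Z$ over $Y'$ are homotopic rel $Y$. So the equations are solvable exactly when $Y\to Z$ extends over $B\cup_{B_0}Y'$. By saturation and (F2), this holds exactly when $\mathrm{id}_Y$ extends over the relative $(n+1)$-skeleton of $(B\cup_{B_0}Y',\,Y)$. ∎

**Proposition 14.** *If all these groups $\Gamma$ are virtually abelian, then $R$ has a Mal'cev operation, so $Y_{\mathbb Q}$ is $n$-Mal'cev.*

*Proof.* Since $R$ is injectively fibrant, $\operatorname{Map}(-,R)$ preserves weak equivalences and turns injections into Kan fibrations. Put $\Lambda=R^{S^1}$ and $T=\Lambda\times_R\Lambda=R^{S^1\vee S^1}$. Write $\mathrm{ev}$ for evaluation at the base point.

*Step 1: the two tautological loops in $(\operatorname{Map}(T,R),\mathrm{ev})$ commute.*

Choose a countable cellular approximation $X\to Z^{S^1\vee S^1}$. By the Serre spectral sequence, $X\to T$ is objectwise a rational homology equivalence. The derived mapping space into $R$ is a homotopy limit of mapping spaces into the rational spaces $R(i)$. Hence $\operatorname{Map}(T,R)\simeq\operatorname{Map}(X,R)$.

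Write $X$ as an increasing union of finite subcomplexes $X_j$. On $X_j$, the commutator comes from $\pi_1\operatorname{Map}(X_j,Z)$. In a virtually abelian nilpotent group commutators have finite order, so it vanishes in $\pi_1\operatorname{Map}(X_j,R)$. Moreover, $\lim^1\pi_2\operatorname{Map}(X_j,R)=0$ by finite-dimensionality. The Milnor exact sequence completes Step 1.

*Step 2: parallel transport of loops.*

By Step 1 there is a map $\omega\colon T\times S^1\times S^1\to R$ with
$$\omega(\alpha,\alpha';s,*)=\alpha(s),\qquad \omega(\alpha,\alpha';*,t)=\alpha'(t).$$
We can arrange in addition that $\omega=\alpha(s)$ whenever $\alpha'$ is constant, and $\omega=\alpha'(t)$ whenever $\alpha$ is constant.

Indeed, these conditions prescribe the torus over $D=\Lambda\cup_R\Lambda\subset T$. The discrepancy is an element of $\pi_2\operatorname{Map}(D,R)$. Since $R$ is a retract of $\Lambda$, this group consists of pairs $a_1,a_2\in\pi_2\operatorname{Map}(\Lambda,R)$ with a common restriction $a_0$ to $R$. Such a pair is the restriction of
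$$\mathrm{pr}_1^*a_1+\mathrm{pr}_2^*a_2-\mathrm{ev}^*a_0\in\pi_2\operatorname{Map}(T,R).$$
So we can remove the discrepancy, and homotopy extension makes the conditions hold strictly.

*Step 3: a map from a fibrewise monoid.*

Let $J\to R$ be the fibrewise James construction on the fibrewise reduced suspension of $\Lambda$. A simplex over $z$ is a word $(\alpha_1,s_1)\cdots(\alpha_r,s_r)$, with all loops $\alpha_j$ based at $z$. Letters with $\alpha_j$ constant or $s_j=*$ may be deleted. Over each simplex of $R(i)$, the fibration $\Lambda(i)$ is pointed fibre homotopy trivial. Hence the homotopy fibres of $J$ are its actual fibres, the James monoids on $\Sigma\Omega_zR(i)$.

Define $\epsilon\colon J\to R$ by sending the empty word over $z$ to $z$, and putting
$$\epsilon\big((\alpha_1,s_1)\cdots(\alpha_r,s_r)\big)=\epsilon\big((\tilde\alpha_2,s_2)\cdots(\tilde\alpha_r,s_r)\big),\qquad \tilde\alpha_j=\omega(\alpha_1,\alpha_j;s_1,-).$$
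The word on the right lies over $\alpha_1(s_1)$. By Step 2, a deletable first letter changes nothing, and a deletable later letter remains deletable. So $\epsilon$ is well defined. On one-letter words it is evaluation.

*Step 4: linearization.*

By straightening [Lu, §§2.2.1, 5.1.6], diagrams over $R$ with a section correspond to presheaves of pointed spaces on the ∞-category of elements $(i,z)$ of $R$. The projection $R^2\to R$ with its diagonal section corresponds to $E(i,z)=(R(i),z)$, and $\Lambda$ corresponds to $\Omega E$. Step 3 gives natural pointed maps
$$\Sigma\Omega E\to J\to E$$
whose composite is the counit.

Let $H$ be $\Omega E$ or $J$. Its values are connected rational loop spaces, with a natural squaring map $\psi$. The Milnor–Moore and Poincaré–Birkhoff–Witt theorems [MM] give
$$\widetilde H_*(H;\mathbb Q)=\bigoplus_{j\ge1}\operatorname{Sym}^j(\pi_*H).$$
The first summand is the Hurewicz image, and $\psi$ acts on the $j$-th summand by $2^j$.

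Let $C(H)$ be the spectrum of reduced rational chains. Let $\operatorname{Pr}(H)$ be the telescope that inverts $\psi-2^j$ on $C(H)$ for all $j\ge2$. Checking homotopy groups shows that the natural maps
$$C(H)\to\operatorname{Pr}(H)\oplus C(H)[(\psi-2)^{-1}],\qquad H\to\Omega^\infty\operatorname{Pr}(H)$$
are equivalences.

The map $\Sigma\Omega E\to J\simeq\Omega^\infty\operatorname{Pr}(J)$ is adjoint to a map $\Sigma C(\Omega E)\to\operatorname{Pr}(J)$. Restrict the latter to the summand $V=\Sigma\operatorname{Pr}(\Omega E)$. We obtain a natural pointed map
$$\Omega^\infty V\to\Omega^\infty\operatorname{Pr}(J)\simeq J\to E.$$
It sends $a\in\pi_k\Omega E=\pi_{k+1}V$ to the composite $S^{k+1}\xrightarrow{\Sigma a}\Sigma\Omega E\to E$, which is the adjoint of $a$. It is therefore an equivalence.

Addition on $\Omega^\infty V$ now extends the fold map $E\vee E\to E$ over $E\times E$, up to homotopy. The inclusion $E\vee E\to E\times E$ corresponds to $D(R)\subset R^3$ over the middle coordinate, and the fold map gives $\mu$. So $\mu$ extends over $R^3$ up to homotopy. It extends strictly because $R$ is injectively fibrant. ∎

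This completes the proof of Theorem C.
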